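\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ca}{\overline{\mathfrak{a}^+}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ga}{\alpha}
\newcommand{\gl}{\lambda}
\newcommand{\gD}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\operatorname{ind}}
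\newcommand{\Exp}{\operatorname{Exp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The Segal-Bargmann transform]{The Segal-Bargmann transform for symmetric and locally symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{33C67, 43A85, 58J35}
\keywords{Heat equation, Segal-Bargmann transform, hypergeometric functions, Riemannian symmetric spaces}

\begin{abstract}
On a compact symmetric space the Segal-Bargmann transform has isometry and inversion formulas whose weight is the heat kernel of the dual space. We prove the corresponding formulas, and characterize the image, for every symmetric space $G/K$ of noncompact type, for its quotients $\Gamma\backslash G/K$, and for every nonnegative multiplicity function on a root system. This solves a problem of B.~Hall and J.~Mitchell, who treated complex $G$ and the hyperbolic spaces of odd dimension. The weight is the continuation of the heat kernel of $G/K$ to negative time. Its signed sum over geodesics is the heat kernel of the compact dual. The integrals are taken over a tube and continued analytically in the radius. We show that their singularities cancel if and only if $G$ is complex.
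\end{abstract}
\maketitle

\section*{Introduction}
\noindent
On a complete Riemannian manifold $M$ with Laplace-Beltrami operator $L_M$, the heat equation with initial value $f\in L^2(M)$ is solved by $F=H_tf=e^{tL_M}f$. If $M$ is real analytic, then $F$ extends holomorphically into a complexification of $M$, and the map from $f$ to this extension is the \textit{Segal-Bargmann transform}. One wants to know which holomorphic functions occur, and how $f$ and its norm are recovered from $F$.

For $M=\R^n$ the theory goes back to Bargmann and Segal \cite{B61,S78}. It was carried over to compact groups by Hall \cite{H94,H97} and to compact symmetric spaces by Stenzel \cite{S99}. In all these cases
\begin{align}
\|f\|^2&=\int_M\int_{T_xM}|F(\exp_x(iY/2))|^2\,\nu_{2t}(Y)j(Y)\,dY\,dx,\label{i-iso}\\
f(x)&=\int_{T_xM}F(\exp_x(iY))\,\nu_t(Y)j(Y)\,dY,\label{i-inv}
\end{align}
the latter for sufficiently regular $f$. Here $\nu_t$ is the heat kernel and $j$ the Jacobian of the exponential map of the \textit{dual} symmetric space. The image consists of the holomorphic functions for which (\ref{i-iso}) is finite.

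For a symmetric space $G/K$ of noncompact type these formulas have no immediate meaning. The function $F$ extends to the Akhiezer-Gindikin domain \cite{AG90,KS05}, which contains $\exp_x(iY)$ only for bounded $Y$, and it develops singularities at the boundary. Kr\"otz, \'Olafsson and Stanton \cite{KOS05} showed that the norm is not given by a weight on this domain. They described the image by applying a pseudo-differential operator to the orbital integrals of $|F|^2$. \'Olafsson and Schlichtkrull gave a description through the Euclidean Fock space, first for invariant functions and arbitrary nonnegative multiplicities \cite{OS07}, and then for all of $L^2(G/K)$ \cite{OS08}. In these results the problem is moved to a flat space by an operator which in general is not local, and the dual space does not appear.

Hall and Mitchell discovered that (\ref{i-iso}) and (\ref{i-inv}) do survive when $G$ is complex \cite{HM05,HM08}, also on compact quotients \cite{HM12}. One integrates over $|Y|<R$ for small $R$, continues the result analytically in $R$, and lets $R\to\infty$. The weight is an \textit{unwrapped} form of the heat kernel of the compact dual, and a cancellation of singularities allows the continuation to follow the real axis. In \cite{HM15} they obtained the same formulas for hyperbolic spaces of odd dimension, where $R$ has to avoid a sequence of poles. They asked whether a suitable kernel and such formulas exist for other spaces, see \cite[\S1.4]{HM08}, \cite[\S1.4]{HM12} and the end of \cite[\S3]{HM15}. Their proofs use elementary expressions for the spherical functions. To our knowledge the question has remained open, even for the hyperbolic plane.

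In this article we answer it for all $G/K$. We construct a kernel $\nu_t$ and prove that (\ref{i-iso}) and (\ref{i-inv}) hold for every $f\in L^2(M)$ when $R\to\infty$ along any horizontal line below the real axis. Here $M=\Gamma\backslash G/K$, where $\Gamma$ is any torsion-free discrete subgroup, possibly trivial. The kernel is obtained by continuing the heat kernel of $G/K$ from the time $t$ to the time $e^{i\pi}t$, and in general it is not real. No explicit formulas are needed, and the argument applies to arbitrary nonnegative multiplicities, as in \cite{OS07}.

In Section 1 we continue the Heckman-Opdam hypergeometric functions to a dense open subset of $\fa_\C$ and estimate them there. Section 2 contains the construction of $\nu_t$ and the central estimate, Theorem \ref{th-ball}. In Theorem \ref{th-wrap} we show that $\nu_t$ gives an exact sum over geodesics for the heat kernel of any simply connected compact symmetric space. The main results are in Section 3. Theorem \ref{th-main} contains the isometry and inversion formulas, and Theorem \ref{th-image} describes the image. Finally, Theorem \ref{th-complex} shows that the detour into complex radii cannot be avoided unless $G$ is complex.

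\section{The Hypergeometric Functions in the Complex Domain}
\noindent
In this section we fix the notation and prove the estimates for hypergeometric functions on which the rest depends. For the general theory we refer to \cite{HS94,Op95}. Roots and multiplicities are normalized as in \cite{OS07}. The letters $C$, $\eps$ and $N$ denote positive constants, with $N$ an integer, which may change from line to line.

\subsection{The holomorphic extension}
Let $\fa$ be a Euclidean space of dimension $r$, identified with its dual. We extend the inner product bilinearly to $\fa_\C$, put $Z^2=(Z,Z)$, and write $|Z|$ for the Hermitian norm. Let $\gD$ be a root system spanning $\fa$, possibly nonreduced, with positive system $\gD^+$, open chamber $\fa^+$, reflections $r_\ga$ and Weyl group $W$. The point of $WX$ in $\ca$ is denoted $X^+$. The map $X\mapsto X^+$ does not increase distances, and $\max_w(wX,Y)=(X^+,Y^+)$.

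Let $m_\ga\geq0$ be a $W$-invariant function on $\gD$, extended by zero, and put
$$\rho=\tfrac12\sum_{\ga\in\gD^+}m_\ga\ga,\qquad n=r+\sum_{\ga\in\gD^+}m_\ga,\qquad
L=L_\fa+\sum_{\ga\in\gD^+}m_\ga\coth\ga\;\partial(\ga),$$
where $L_\fa$ is the Euclidean Laplacian. We regard the hypergeometric function $\varphi_\gl$, $\gl\in\fa_\C$, as a function on $\fa$. It is $W$-invariant in both variables, $\varphi_\gl(0)=1$, and $L\varphi_\gl=(\gl^2-|\rho|^2)\varphi_\gl$. Define
$$\cD=\{Z\in\fa_\C\mid \forall\ga\in\gD:\ \ga(Z)\notin i[\pi,\infty)\},\qquad d(Z)=\min\{1,\dist(Z,\partial\cD)\}.$$
The set $\cD$ is open, $W$-invariant and star-shaped about $0$. It contains $\fa^++i\fa$, and it contains $\zeta\fa$ whenever $\Re\zeta\neq0$.

\begin{lemma}\label{le-ext}
The function $\varphi_\gl(Z)$ extends holomorphically to $\fa_\C\times\cD$. For $Z$ in a compact subset of $\cD$ we have $|\varphi_\gl(Z)|\leq Ce^{C|\gl|}$ for all $\gl\in\fa_\C$.
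\end{lemma}
\begin{proof}
We have $\varphi_\gl(Z)=|W|^{-1}\sum_wG_\gl(wZ)$, where $G_\gl$ is Opdam's eigenfunction of the Cherednik operators. For $Z$ in a fixed neighborhood of $0$, the function $G_\gl(Z)$ is holomorphic in $(\gl,Z)$ and bounded by $Ce^{C|\gl|}$, see \cite[Theorem 3.15 and Proposition 6.1]{Op95}. Its defining equations show that $u_w(s)=G_\gl(swZ)$ satisfies
\begin{equation}\label{eq-ode}
u_w'=(\gl+\rho,wZ)\,u_w+\sum_{\ga\in\gD^+}\frac{m_\ga\,\ga(wZ)}{1-e^{-2s\ga(wZ)}}\,(u_{r_\ga w}-u_w).
\end{equation}
The coefficients are holomorphic as long as $s\neq0$ and $s\ga(Z)\notin\pi i\Z\setminus\{0\}$ for all $\ga$. This holds for $0<s\leq1$ and $Z\in\cD$. We solve this linear system from a small $s_0>0$ to $s=1$ and apply Gronwall's inequality.
\end{proof}

The function
$$j(Z)=\prod_{\ga\in\gD^+}\Big(\frac{\sinh\ga(Z)}{\ga(Z)}\Big)^{m_\ga},\qquad j(0)=1,$$
is holomorphic, $W$-invariant and without zeros on $\cD$, and $|j(Z)|\leq Ce^{C|\Re Z|}$. Let $\omega$ be the multiple of $\prod_{\gD^+}|\ga(X)|^{m_\ga}dX$ with $\int e^{-|X|^2}d\omega=\pi^{n/2}$. In polar coordinates $d\omega(sx)=s^{n-1}ds\,d\sigma(x)$, where $\sigma$ is a measure on the unit sphere $S\subset\fa$. We put $S^+=S\cap\fa^+$.

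The $c$-function is the following product over the indivisible positive roots, in which $\gl_\ga=(\gl,\ga)/|\ga|^2$ and the constant $\kappa_0$ is the usual normalization:
$$c(\gl)=\kappa_0\prod_\ga\frac{2^{-\gl_\ga}\Gamma(\gl_\ga)}{\Gamma(\frac12(\gl_\ga+\frac12m_\ga+1))\,\Gamma(\frac12(\gl_\ga+\frac12m_\ga+m_{2\ga}))}.$$
By \cite[Theorem 9.13]{Op95} there is $\kappa>0$ such that $\cF f(\xi)=\int f\varphi_{-i\xi}\,j\,d\omega$ is unitary from $L^2(\fa,j\,d\omega)^W$ onto $L^2(\fa,\kappa|c(i\xi)|^{-2}d\xi)^W$. The \textit{heat kernel} is the inverse transform of $e^{-t(|\xi|^2+|\rho|^2)}$, that is,
\begin{equation}\label{eq-heat}
h_t(X)=\kappa\int_\fa e^{-t(|\xi|^2+|\rho|^2)}\varphi_{i\xi}(X)\frac{d\xi}{c(i\xi)c(-i\xi)}.
\end{equation}

\begin{example}\label{ex-geo}\textbf{(The geometric case).}
Let $G$ be a connected semisimple Lie group with trivial center and no compact factors, let $K$ be a maximal compact subgroup, and give $G/K$ an invariant Riemannian metric. Let $\mathfrak g=\mathfrak k\oplus\fp$ be the Cartan decomposition, $\fa\subset\fp$ a maximal abelian subspace, and $\gD$ the system of restricted roots with their multiplicities. Then $n=\dim G/K$, and $\omega$ is the radial part of Lebesgue measure on $\fp$. The functions $\varphi_\gl$, $h_t$ and $j$ are the spherical functions, the heat kernel and the Jacobian of the exponential map, see \cite{G68,He84}. We identify $W$-invariant functions on $\fa$ with $K$-invariant functions on $\fp$.
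\end{example}

\subsection{The estimates}
For $\Re Z\in\fa^+$ put $\delta(Z)^{1/2}=e^{(\rho,Z)}\prod_{\gD^+}(1-e^{-2\ga(Z)})^{m_\ga/2}$. Let $Q$ be the set of nonnegative integral combinations of $2\gD^+$. We use the Harish-Chandra expansion in the form of Gangolli \cite{G71}, see \cite[Part I, Chapter 4]{HS94} for general $m$. For generic $\gl$,
\begin{equation}\label{eq-HC}
\varphi_\gl=\sum_{w\in W}c(w\gl)\Phi_{w\gl},\qquad
\Phi_\gl(Z)=\delta(Z)^{-1/2}\sum_{\mu\in Q}b_\mu(\gl)e^{(\gl-\mu,Z)},
\end{equation}
where $b_0=1$, $b_\mu=0$ for $\mu\notin Q$, and
\begin{equation}\label{eq-rec}
(\mu,\mu-2\gl)\,b_\mu(\gl)=\sum_{\ga\in\gD^+}m_\ga(m_\ga+2m_{2\ga}-2)|\ga|^2\sum_{k\geq1}k\,b_{\mu-2k\ga}(\gl).
\end{equation}
By analytic continuation (\ref{eq-HC}) holds on all of $\fa^++i\fa$. Put
$$p(\gl)=\prod_{\ga\in\gD^+}(1+|(\ga,\gl)|)^{m_\ga/2},\qquad D(X)=\prod_{\ga\in\gD^+}(1+|\ga(X)|^{-1}).$$
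Both functions are $W$-invariant, and $p(\gl+\gl')\leq Cp(\gl)(1+|\gl'|)^N$. For $0<\theta<\pi$ let
$$T_\theta=e^{i\theta}\big(\fa-i\,\ca\big).$$

\begin{lemma}\label{le-series}
Write $Z=X+iY$ and $\xi=-\Im\gl$.
\begin{enumerate}
\item Let $B>0$. There are finitely many nonconstant affine functions $\ell$ on $\fa_\C$, real on $\fa$, such that for $|\Re\gl|\leq B$ and regular $X$
$$|\varphi_\gl(Z)|\leq C\,D(X)^N\prod_\ell(1+|\ell(\gl)|^{-1})\;p(\gl)^{-1}e^{B|X|+(\xi^+,Y^+)}.$$
The product over $\ell$ can be omitted if $\gl\in i\fa$ keeps a fixed positive distance from the root hyperplanes.
\item For $X\in\fa^+$ the function $\gl\mapsto\Phi_{-\gl}(Z)/c(\gl)$ is holomorphic near $T_\theta$. On $T_\theta$ it is bounded by $C\,D(X)^Np(\gl)|e^{-(\gl,Z)}|$, locally uniformly in $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the height of $\mu\in Q$ be the sum of its coordinates with respect to the doubled simple roots. Suppose that $|b_\mu(\gl)|\leq A$ up to height $l_0$, and that $|(\mu,\mu-2\gl)|\geq\eps|\mu|^2$ above this height. By (\ref{eq-rec}), the maximum $a_l$ of $|b_\mu(\gl)|$ at height $l>l_0$ is at most $Cl^{-1}\sum_{k<l}a_k$. The sums $\sum_{k\leq l}a_k$ thus grow by a factor at most $1+C/l$ in each step, so $a_l\leq CAl^N$. Hence
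\begin{equation}\label{eq-Phi}
|\Phi_\gl(Z)|\leq CA\,D(X)^N|e^{(\gl,Z)}|,\qquad X\in\fa^+.
\end{equation}

In (1) we may assume $X\in\fa^+$. We have $\Re(\mu,\mu-2\gl)\geq|\mu|^2/2$ for $|\mu|\geq4B$. We can therefore take $A=C\prod(1+|(\mu,\mu-2\gl)|^{-1})$, with the product over finitely many $\mu\neq0$. For imaginary $\gl$ we can take $l_0=0$ and $A=1$. By Stirling's formula, $p(\gl)|c(\gl)|$ is bounded by a constant times finitely many factors $1+|\gl_\ga+k|^{-1}$ with $k\in\N_0$. Apply these bounds to each $w\gl$ in (\ref{eq-HC}).

For (2), let $\gl=e^{i\theta}(\xi'-i\eta)$ with $\xi'\in\fa$, $\eta\in\ca$. Then
$$-\Im\big(e^{-i\theta}(\mu,\mu+2\gl)\big)=\sin\theta\,|\mu|^2+2(\mu,\eta)\geq\sin\theta\,|\mu|^2.$$
So (\ref{eq-Phi}) applies to $-\gl$ with $A=1$, also in a neighborhood of $T_\theta$. Moreover, $\gl_\ga$ lies in the closed sector $\theta-\pi\leq\arg z\leq\theta$, which does not meet $(-\infty,0)$. Hence $1/c$ is holomorphic near $T_\theta$, and $|1/c|\leq Cp$ on $T_\theta$ by Stirling's formula.
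\end{proof}

The singular factors in these bounds are removed by a classical device, going back to Carleman and Levinson.

\begin{lemma}\label{le-mean}
Let $f$ be holomorphic near the disc $|z|\leq\varrho$, where $\varrho\leq1$, and assume that
$$|f(z)|\leq e^{u(z)}\prod_{k=1}^N\big(1+|a_k+a_k'\Re z|^{-1}\big),\qquad |z|=\varrho,$$
with $u$ continuous, $a_k,a_k'$ real and $a_k'\neq0$. Then $|f(0)|\leq C\varrho^{-N}e^{\bar u}$, where $\bar u$ is the mean of $u$ over the circle, and $C$ depends only on $a_1',\dots,a_N'$.
\end{lemma}
\begin{proof}
Since $\log|f|$ is subharmonic, it suffices to bound the mean over $\theta$ of $\log(1+|a+a'\varrho\cos\theta|^{-1})$ by $C-\log\varrho$. This is trivial if $|a|\geq|a'|+1$. Otherwise it follows from Jensen's formula, by which the mean of $\log|a+a'\varrho\cos\theta|$ is at least $\log(|a'|\varrho/2)$.
\end{proof}

Estimates on the tubes $|\ga(Y)|<\pi/2$ and $|\ga(Y)|<\pi$ can be found in \cite{Op95} and \cite{HO14}. We need them for unbounded $Y$.

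\begin{theorem}\label{th-phi}
Let $B,t>0$. For $Z=X+iY\in\cD$, $|\Re\gl|\leq B$ and $\xi=-\Im\gl$,
\begin{align}
|\varphi_\gl(Z)|&\leq C\,d(Z)^{-N}(1+|\gl|+|Z|)^Ne^{C|X|+(\xi^+,Y^+)},\label{eq-phi1}\\
|\varphi_\gl(Z)|&\leq \frac{C\,d(Z)^{-N}}{p(\xi)}\exp\Big(C|X|+t|\xi|^2+\frac{|Y|^2}{4t}-\frac{|Y^+-2t\xi^+|^2}{8t}\Big).\label{eq-phi2}
\end{align}
\end{theorem}
\begin{proof}
Use Lemma \ref{le-series}(1) with $B+1$ in place of $B$. Choose a unit vector $H\in\fa^+$ on which the linear parts of the functions $\ell$ do not vanish, and apply Lemma \ref{le-mean} to $f(z)=\varphi_{\gl+zH}(Z+zH)$. Put $\xi_z=\xi-(\Im z)H$ and $Y_z=Y+(\Im z)H$. For $\varrho\leq d(Z)/2$ we get
$$|\varphi_\gl(Z)|\leq C\varrho^{-N}p(\xi)^{-1}e^{C|X|+\bar u},\qquad u(z)=(\xi_z^+,Y_z^+).$$
If $\varrho=d(Z)/(2+2|\gl|+2|Z|)$, then $u\leq(\xi^+,Y^+)+1$, which gives (\ref{eq-phi1}). For (\ref{eq-phi2}) take $\varrho=d(Z)/2$ and write
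$$u(z)=t|\xi_z|^2+\frac{|Y_z|^2}{4t}-\frac{|Y_z^+-2t\xi_z^+|^2}{4t}.$$
The means of $|\xi_z|^2$ and $|Y_z|^2$ are at most $|\xi|^2+1$ and $|Y|^2+1$. Finally, $|Y_z^+-2t\xi_z^+|^2\geq\frac12|Y^+-2t\xi^+|^2-C$.
\end{proof}

\section{The Heat Kernel at Negative Time}
\noindent
In this section we construct the weight $\nu_t$ and integrate the hypergeometric functions against it. That a change of sign in $t$ relates the heat kernels of dual spaces is a familiar principle in mathematical physics, see \cite{C90}, and \cite{D21} for the hyperbolic plane. What we need is a global version with estimates.

\subsection{The unwrapped heat kernel}
Let $\tau=|\tau|e^{i\psi}$ be a point on the Riemann surface of the logarithm, with $|\psi|<3\pi/2$. Call $\theta\in(0,\pi)$ \textit{admissible} if $|\psi+2\theta-\pi|<\pi/2$. The admissible angles form a nonempty interval. For such $\theta$ and $Z\in\cD$ put
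\begin{equation}\label{eq-htau}
h_\tau(Z)=\kappa\,i^{-r}\int_{e^{i\theta}\fa}e^{\tau(\gl^2-|\rho|^2)}\varphi_\gl(Z)\frac{d\gl}{c(\gl)c(-\gl)},
\end{equation}
where $d\gl=e^{ir\theta}d\xi$ for $\gl=e^{i\theta}\xi$. On the contour $\Re(\tau\gl^2)\leq-\eps|\xi|^2$, and $1/c(\pm\gl)$ has polynomial growth. Thus the integral converges by Lemma \ref{le-ext}. It does not depend on $\theta$, because the integral over $\zeta\fa$ is holomorphic in $\zeta$ and independent of $|\zeta|$. Hence $h_\tau(Z)$ is holomorphic in $(\tau,Z)$ and $W$-invariant in $Z$, and $\partial_\tau h_\tau=Lh_\tau$. For $\psi=0$ and $\theta=\pi/2$ we recover (\ref{eq-heat}).

The next proof begins with a shift of the contour towards the saddle point, as in \cite{AJ99} for positive time.

\begin{lemma}\label{le-gauss}
For $Z\in\cD$ with $\Re Z\in\ca$,
\begin{equation}\label{eq-gauss}
|h_\tau(Z)|\leq C\,d(Z)^{-N}p(Z)\,\big|e^{-Z^2/4\tau}\big|\,\exp\big(C\dist(Z/2\tau,T_\theta)^2\big).
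\end{equation}
The constants are locally uniform in the admissible pair $(\tau,\theta)$.
\end{lemma}
\begin{proof}
Assume first that $X=\Re Z\in\fa^+$. Replace $\gl$ by $-\gl$ in (\ref{eq-htau}) and insert (\ref{eq-HC}). Since $c(\gl)c(-\gl)$ is $W$-invariant, the $|W|$ terms have the same integral. By Lemma \ref{le-series}(2) and Cauchy's theorem the contour can then be translated by any $\gl_1\in T_\theta$. Completing the square, we obtain
$$h_\tau(Z)=\frac{\kappa|W|}{i^r}\,e^{-\tau|\rho|^2-Z^2/4\tau}\int_{\gl_1+e^{i\theta}\fa}e^{\tau(\gl-Z/2\tau)^2}\,\frac{e^{(\gl,Z)}\Phi_{-\gl}(Z)}{c(\gl)}\,d\gl.$$
Let $\gl_1$ be the point of $T_\theta$ nearest to $Z/2\tau$, and let $a$ be their distance. For $\gl=\gl_1+e^{i\theta}\xi$ the integrand is at most
$C\,D(X)^Np(Z)(1+a+|\xi|)^Ne^{Ca^2-\eps|\xi|^2}$.
This proves (\ref{eq-gauss}) with $D(X)^N$ in place of $d(Z)^{-N}$.

Now let $Z$ be as in the lemma, fix a unit vector $H\in\fa^+$, and consider $Z'=Z+zH$ with $|z|=d(Z)/2$ and $\Re Z'$ regular. Let $w\Re Z'\in\fa^+$. A reduced expression shows that $w$ is a product of at most $|\gD^+|$ reflections $r_\ga$, each with $\ga\in\gD^+$ and $\Re\ga(Z')<0$. Such a root is purely imaginary at some point of the segment $[Z,Z']\subset\cD$, and there its modulus is less than $\pi$. Hence $|r_\ga Z'-Z'|\leq C$ for each of these roots, and therefore $|wZ'-Z|\leq C$. The first part, applied to $wZ'$, gives
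$$|h_\tau(Z')|\leq C\,D(\Re Z')^Np(Z)\,\big|e^{-Z'^2/4\tau}\big|\exp\big(C\dist(Z/2\tau,T_\theta)^2\big).$$
Since $\Re(Z'^2/4\tau)$ is harmonic in $z$, Lemma \ref{le-mean} completes the proof.
\end{proof}

For $t>0$ we write $h_{-t}$ for $h_\tau$ at $\tau=e^{i\pi}t$. Then $\theta=\pi/8$ is admissible, and $-i\,\ca\subset T_\theta$. Lemma \ref{le-gauss} therefore gives, locally uniformly in $t$,
\begin{equation}\label{eq-neg}
|h_{-t}(Z)|\leq C\,d(Z)^{-N}p(Y)\,e^{C|X|^2-|Y|^2/4t}
\end{equation}
for $Z=X+iY\in\cD$ with $X,Y\in\ca$. We define the \textit{unwrapped heat kernel} and the compact Jacobian by
\begin{equation}\label{eq-nu}
\nu_t(Y)=e^{i\pi n/2}\,h_{-t}(iY),\qquad j^c(Y)=j(iY),\qquad Y\in-i\cD.
\end{equation}
Then $\partial_t\nu_t=L^c\nu_t$, where $L^c=L_\fa+\sum_{\gD^+}m_\ga\cot\ga\;\partial(\ga)$. In the geometric case $L^c$ is the radial part of the Laplacian of the compact dual, and $j^c$ is the Jacobian of its exponential map.

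\begin{lemma}\label{le-key}
Let $t>0$, $\gl\in\fa_\C$ and $-\pi/4<\arg R<0$. Then, with absolute convergence,
$$R^n\int_\fa\varphi_\gl(iRY)\,(\nu_tj^c)(RY)\,d\omega(Y)=e^{t(|\rho|^2-\gl^2)}.$$
\end{lemma}
\begin{proof}
Let $P$ be the connected set of pairs $\tau=|\tau|e^{i\psi}$, $\zeta=|\zeta|e^{i\chi}$ with $|\chi|<\pi/2$ and $|2\chi-\psi|<\pi/2$. For such a pair $\theta=\pi/2-\chi$ is admissible. The number $e^{-i\theta}\zeta/\tau$ has argument $2\chi-\psi-\pi/2\in(-\pi,0)$, so $\zeta X/2\tau\in T_\theta$ for $X\in\ca$. Furthermore, $d(\zeta X)\geq\eps$ and $\Re(\zeta^2/\tau)>0$. By Lemma \ref{le-gauss}, $|h_\tau(\zeta X)|\leq Ce^{-\eps|X|^2}$ on $\fa$, locally uniformly on $P$. By (\ref{eq-phi1}) the function $(\varphi_\gl j)(\zeta X)$ grows at most exponentially. Thus
$$\zeta^n\int_\fa(\varphi_\gl h_\tau j)(\zeta X)\,d\omega(X)$$
is holomorphic in $(\tau,\zeta,\gl)\in P\times\fa_\C$. For $\tau,\zeta>0$ and $\gl\in i\fa$ it equals $e^{\tau(\gl^2-|\rho|^2)}$, by the homogeneity of $\omega$ and the definition of the heat kernel. Hence this equality holds everywhere. Take $\tau=e^{i\pi}t$ and $\zeta=e^{i\pi/2}R$.
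\end{proof}

\subsection{The integral over a ball}
Let $R_0=\pi/\max_\ga|\ga|$ and
$$\cS=\{R\in\C\mid\Re R>0\}\setminus[R_0,\infty).$$
For $R\in\cS$ define
\begin{equation}\label{eq-J}
J_t(\gl,R)=R^n\int_{|Y|\leq1}\varphi_\gl(iRY)\,(\nu_tj^c)(RY)\,d\omega(Y).
\end{equation}
This function is holomorphic, and $|J_t(\gl,R)|\leq Ce^{C|\gl|}$ locally uniformly in $R$. For $0<R<R_0$ it is the integral of $\varphi_\gl(i\,\cdot)\nu_tj^c\,d\omega$ over the ball of radius $R$. Its derivative in $R$ is therefore
\begin{equation}\label{eq-Jprime}
J_t'(\gl,R)=|W|R^{n-1}\int_{S^+}\varphi_\gl(iRx)\,(\nu_tj^c)(Rx)\,d\sigma(x),\qquad R\in\cS.
\end{equation}

Lemma \ref{le-key} gives the limit of $J_t$ along rays, for each fixed $\gl$. To treat all of $L^2$ we need a bound for $J_t$ which has the size of this limit, uniformly in $\gl$. We obtain it on horizontal lines. There the sphere in (\ref{eq-Jprime}) comes close to the singularities, and we move it away by the method of complex scaling.

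\begin{theorem}\label{th-ball}
Let $t,\eta,B>0$. For all $\gl$ with $|\Re\gl|\leq B$,
\begin{gather}
\lim_{s\to\infty}J_t(\gl,s-i\eta)=e^{t(|\rho|^2-\gl^2)},\label{eq-lim}\\
|J_t(\gl,1-i\eta)|+\int_1^\infty|J_t'(\gl,s-i\eta)|\,ds\leq Ce^{t|\Im\gl|^2},\label{eq-BV}
\end{gather}
where $C$ does not depend on $\gl$.
\end{theorem}
\begin{proof}
Fix $\gl$ and let $R=s-i\eta'$ with $\eta\leq\eta'\leq ks$, where $0<k<1$. For $x\in S^+$ we have $iRx=(\eta'+is)x$ and $d(iRx)\geq\eps/s$. By (\ref{eq-phi1}) and (\ref{eq-neg}),
$$|J_t'(\gl,R)|\leq Cs^N\exp(Cs+Ck^2s^2-s^2/4t).$$
For small $k$ it follows that $J_t(\gl,s-i\eta)-J_t(\gl,s-iks)\to0$. The second term is the integral of Lemma \ref{le-key} for $R=1-ik$, restricted to $|Y|\leq s$. This proves (\ref{eq-lim}).

The first term of (\ref{eq-BV}) is at most $Ce^{C|\gl|}$, which suffices. To estimate the second, fix $s\geq1$ and put $\zeta=\eta+is$ and $\Psi=\varphi_\gl h_{-t}j$. All constants below are independent of $s$ and $\gl$.

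Define $v:\fa\to\fa$ by $\ga(v(x))=s^{-1}\tanh(s\ga(x))$ for the simple roots $\ga$. Then $|v|\leq C/s$, and the derivative of $v$ is bounded by $C$. Since $\tanh$ is subadditive on $[0,\infty)$,
\begin{equation}\label{eq-v}
s^{-1}\tanh(s\ga(x))\leq\ga(v(x))\leq\ga(x),\qquad\ga\in\gD^+,\ x\in\ca.
\end{equation}
For $x\in S$ and small $\beta\in\C$ put
$$u_\beta(x)=x+\beta v(x),\qquad a_\beta(x)=(u_\beta(x)^2)^{-1/2}=1+O(|\beta|/s),\qquad y_\beta=a_\beta u_\beta.$$
For small real $\beta$, the map $y_\beta$ is a diffeomorphism of $S$ which preserves the signs of the simple roots. A change of variables gives
\begin{equation}\label{eq-deform}
\int_{S^+}\Psi(\zeta x)\,d\sigma(x)=\int_{S^+}\Psi(\zeta y_\beta(x))\,\Theta_\beta(x)\,d\sigma(x),
\end{equation}
where, with a positively oriented orthonormal basis $x,e_1,\dots,e_{r-1}$,
$$\Theta_\beta(x)=a_\beta^n\,\det(u_\beta,\partial(e_1)u_\beta,\dots,\partial(e_{r-1})u_\beta)\prod_{\ga\in\gD^+}\Big(1+\beta\frac{\ga(v(x))}{\ga(x)}\Big)^{m_\ga}.$$
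On a disc independent of $s$, the function $\Theta_\beta(x)$ is holomorphic in $\beta$ and bounded by $C$.

We fix $\eps_0>0$, small but independent of $s$, and let $\beta=-i\eps'$ with $0\leq\eps'\leq\eps_0$. Write $\zeta a_\beta(x)=\eta'+is'$. As $|\zeta|\leq Cs$, we can arrange that $|\eta'-\eta|$ and $|s'-s|$ are at most $\frac12\min\{1,\eta\}$, and that $\eps_0\eta'\leq s'$. For $x\in\overline{S^+}$ the point $Z=\zeta y_\beta(x)$ has real and imaginary parts
$$X=\eta'x+\eps's'v(x),\qquad Y=s'x-\eps'\eta'v(x).$$
By (\ref{eq-v}) both lie in $\ca$, and $\ga(X)=0$ implies $\ga(Z)=0$. Hence $Z\in\cD$. By compactness the right side of (\ref{eq-deform}) is holomorphic in $\beta$ near the segment $[0,-i\eps_0]$. Thus (\ref{eq-deform}) holds for $\beta=-i\eps_0$.

For this value of $\beta$ and $\ga\in\gD^+$ we have
$$\ga(X)\geq\tfrac12\eps_0\tanh(s\ga(x)),\qquad0\leq\ga(Y)\leq\tfrac32s\ga(x).$$
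So either $\ga(Y)\leq3/2$ or $\ga(X)\geq\frac12\eps_0\tanh1$. It follows that $d(Z)\geq\eps$, which was the purpose of the deformation. We also have $|X|\leq C$, $|Y-sx|\leq C$ and $|\ga(Z)|\geq\frac12s\ga(x)$. Hence
$$s^{n-r}|j(Z)|\prod_{\ga\in\gD^+}\ga(x)^{m_\ga}\leq C\prod_{\ga\in\gD^+}|\sinh\ga(Z)|^{m_\ga}\leq C.$$
Let $\xi=-\Im\gl$. We multiply (\ref{eq-phi2}) by (\ref{eq-neg}) and use the inequality $p(Y)\leq Cp(\xi)(1+|Y-2t\xi^+|)^N$. The result is
$$|\varphi_\gl(Z)h_{-t}(Z)|\leq Ce^{t|\xi|^2-|sx-2t\xi^+|^2/16t}.$$
With $dx$ the surface measure on $S$, equations (\ref{eq-Jprime}) and (\ref{eq-deform}) now give
$$|J_t'(\gl,s-i\eta)|\leq Ce^{t|\xi|^2}s^{r-1}\int_Se^{-|sx-2t\xi^+|^2/16t}\,dx.$$
Integrating over $s$, we get at most $Ce^{t|\xi|^2}\int_\fa e^{-|Y|^2/16t}dY$. This proves (\ref{eq-BV}).
\end{proof}

\subsection{The sum over geodesics}
We now justify the name given to $\nu_t$. Assume that we are in the geometric case. Let $M^c$ be the simply connected compact dual of $G/K$, with exponential map $\Exp$ and heat kernel $k_t$ at the base point. Let $\Lambda$ be the lattice generated by the vectors $2\pi\ga/|\ga|^2$, and let
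$$\fa'=\{Y\in\fa\mid\forall\ga\in\gD:\ \ga(Y)\notin\pi\Z\},\qquad\ind(Y)=\sum_{\ga\in\gD^+}m_\ga\Big\lfloor\frac{|\ga(Y)|}{\pi}\Big\rfloor.$$
For $Y\in\fa'$ the geodesics from the base point to $\Exp Y$ have the initial vectors $Y+\gamma$, $\gamma\in\Lambda$, and $\ind(Y+\gamma)$ is the Morse index. The integral of a radial function on $M^c$ is its integral against $j^cd\omega$ over the set where all $|\ga(Y)|<\pi$. See \cite[Chapter VII]{He78} and \cite[Chapter I, \S5]{He84}.

\begin{theorem}\label{th-wrap}
For $Y\in\fa'$ the limit $\nu_t(Y):=\lim\nu_t(RY)$, as $R\to1$ with $\Im R<0$, exists. Moreover,
\begin{equation}\label{eq-wrap}
k_t(\Exp Y)=\sum_{\gamma\in\Lambda}(-1)^{\ind(Y+\gamma)}\,\nu_t(Y+\gamma),
\end{equation}
with locally uniform convergence on $(0,\infty)\times\fa'$.
\end{theorem}
\begin{proof}
Solve (\ref{eq-ode}) for $Z$ near $iY$ along a path from $s_0$ to $1$ through the lower half plane. This shows that $\varphi_\gl(iRY)$ converges to a real analytic function of $Y\in\fa'$, with a locally uniform bound $Ce^{C|\gl|}$. By (\ref{eq-htau}) the limit $\nu_t(Y)$ exists locally uniformly, and it solves $\partial_t\nu_t=L^c\nu_t$.

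Let $R=e^{-iu}$ with $0<u\leq u_0$ and $u_0$ small. By (\ref{eq-neg}) there are $N$ and $\eps$ with $|(\nu_tj^c)(RY)|\leq Cu^{-N}e^{-2\eps|Y|^2}$ on $\fa$. For a smooth function $g$ on $\fa$ whose derivatives grow at most exponentially, put
$$I_R(g)=R^n\int_\fa g(Y)(\nu_tj^c)(RY)\,d\omega(Y),\qquad\|g\|=\max_{l\leq N+1}\sup_\fa e^{-\eps|Y|^2}|\mathcal E^lg|,$$
where $\mathcal E$ is the Euler operator. The integral is holomorphic in $R$, and $I_{aR}(g)=I_R(g(\cdot/a))$ for $a>0$. Hence $R\partial_RI_R(g)=-I_R(\mathcal Eg)$, and $|\partial_u^lI_R(g)|\leq Cu^{-N}\|g\|$ for $l\leq N+1$. Taylor's formula at $u_0$ now shows that $|I_R(g)|\leq C\|g\|$, and that $I_R(g)$ has a limit $I_1(g)$ as $u\to0$.

Let $g=\tilde g\circ\Exp$ with $\tilde g$ a spherical function of $M^c$. Then $g(Y)=\varphi_\gl(iY)$ is a trigonometric polynomial, and $L^cg=(|\rho|^2-\gl^2)g$. By Lemma \ref{le-key}, $I_R(g(R\,\cdot))=e^{t(|\rho|^2-\gl^2)}$. Since $\|g(R\,\cdot)-g\|\to0$, we obtain $I_1(g)=\int_{M^c}\tilde gk_t$. Spherical expansions of smooth radial functions converge in $C^\infty$, so this identity holds for all smooth radial $\tilde g$.

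We apply it to the sum $g$ of the $W\ltimes\Lambda$-translates of a test function on a component of $\fa'$. This sum converges in $\|\cdot\|$. The measure $j^cd\omega$ is a positive multiple of $\prod_{\gD^+}(\sin|\ga(Y)|)^{m_\ga}dY$, so it equals $(-1)^{\ind}$ times a positive $W\ltimes\Lambda$-invariant measure. This gives (\ref{eq-wrap}) in the sense of distributions on $(0,\infty)\times\fa'$, the bounds being locally uniform in $t$. All terms are annihilated by the hypoelliptic operator $\partial_t-L^c$. The convergence is therefore locally uniform, see \cite[Chapter 52]{T67}.
\end{proof}

For compact groups (\ref{eq-wrap}) is \`Eskin's formula, see \cite{HM05}. Sums over geodesics for spheres and for even multiplicities are discussed in \cite{C90}.

\begin{example}\textbf{(The real hyperbolic spaces).}
We continue the classical formulas for $h_t$, with curvature $-1$. For $n=2l+1$ this gives
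$$\nu_t(y)=e^{l^2t}\Big(-\frac1{2\pi\sin y}\frac d{dy}\Big)^l\frac{e^{-y^2/4t}}{\sqrt{4\pi t}},$$
which is the kernel of \cite{HM15}, up to the normalization of time. For $n=2$ and $0<y<\pi$ it gives
$$\nu_t(y)=\frac{\sqrt2\,e^{t/4}}{(4\pi t)^{3/2}}\int_y^\infty\frac{u\,e^{-u^2/4t}}{\sqrt{\cos y-\cos u}}\,du,$$
where the path passes below the branch points $u>y$.
\end{example}

\section{The Segal-Bargmann Transform}
\noindent
In this section we apply Theorem \ref{th-ball} to the heat equation. Let $G/K$ be as in Example \ref{ex-geo}, with base point $x_0$. Let $\Gamma\subset G$ be discrete and torsion-free, and put
$$M=\Gamma\backslash G/K,\qquad H_t=e^{tL_M},\qquad\cH_t=H_t(L^2(M)).$$

\subsection{The integrals over a tube}
For $a\leq R_0/2$ the map $(g,Y)\mapsto g\exp(iY)x_0$ identifies the tube $|Y|<a$ in $T(G/K)=G\times_K\fp$ with an open subset $\Xi_a$ of $G_\C/K_\C$, see \cite{AG90}. Let $\cO^2(M)$ be the space of functions $F$ on $M$ whose lift to $G/K$ extends holomorphically to some $\Xi_a$, with
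$$\int_M\int_{|Y|<a}|F(\exp_x(iY))|^2\,dY\,dx<\infty.$$
Here and below $Y$ ranges over $T_xM$, which is identified with $\fp$ up to the action of $K$. For $F,F'\in\cO^2(M)$ and small $R>0$ define
\begin{align*}
A_{t,R}F(x)&=\int_{|Y|<R}F(\exp_x(iY))\,\nu_t(Y)j^c(Y)\,dY,\\
B_{t,R}(F,F')&=\int_M\int_{|Y|<R}F(\exp_x\tfrac{iY}2)\,\overline{F'(\exp_x\tfrac{iY}2)}\;\nu_{2t}(Y)j^c(Y)\,dY\,dx.
\end{align*}

Let $\pi$ be the right regular representation of $G$ on $L^2(\Gamma\backslash G)$. Its space of $K$-fixed vectors is $L^2(M)$. By the Bochner-Godement theorem \cite[Chapter 9]{W07} there is a projection valued measure $E$ on the set of positive definite spherical functions, such that
\begin{equation}\label{eq-BG}
(\pi(g)F,F')=\int\varphi_\gl(gx_0)\,(dE(\gl)F,F'),\qquad F,F'\in L^2(M).
\end{equation}
Positive definite spherical functions are bounded, so $|\Re\gl|\leq|\rho|$ by \cite[Chapter IV, Theorem 8.1]{He84}. For them $q(\gl)=|\rho|^2-\gl^2$ is real, and hence
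\begin{equation}\label{eq-q}
|\Im\gl|^2\leq q(\gl)\leq|\Im\gl|^2+|\rho|^2.
\end{equation}
We write $E[\phi]=\int\phi\,dE$. Then $H_t=\pi(h_t)=E[e^{-tq}]$.

The next lemma takes the place of Faraut's Gutzmer formula \cite{F03}. The idea of reducing $B$ to $A$ is due to Hall \cite{H97}. It was used for compact quotients in \cite{HM12}.

\begin{lemma}\label{le-tube}
The domain of $\cosh\sqrt{-L_M}$, and in particular $\cH_t$, is contained in $\cO^2(M)$, and $\cO^2(M)\subset L^2(M)$. For $F,F'\in\cO^2(M)$ and small $R>0$,
\begin{equation}\label{eq-AB}
A_{t,R}F=E[J_t(\cdot,R)]F\in L^2(M),\qquad B_{t,R}(F,F')=(A_{2t,R}F,F').
\end{equation}
\end{lemma}
\begin{proof}
If $F$ is in the stated domain, then $u(\cdot,s)=\cosh(s\sqrt{-L_M})F$ belongs to $L^2(M\times(-1,1))$. Its lift solves the analytic elliptic equation $(L_{G/K}+\partial_s^2)u=0$. For any solution of this equation, $u(\cdot,0)$ extends holomorphically to a fixed complex neighborhood $V$ of $x_0$, and
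$$\sup_V|u(\cdot,0)|^2\leq C\int_{\mathcal N}\int_{-1}^1|u(hx_0,s)|^2\,ds\,dh$$
with a fixed compact set $\mathcal N\subset G$. We take for $V$ a tube of some radius $a$ over a ball, and apply this to all translates $u(g\,\cdot,\cdot)$. The sets $gV\cap g'V$ are tubes over convex sets, so the extensions fit together on $\Xi_a$. Integration over $g\in\Gamma\backslash G$ shows that $F\in\cO^2(M)$.

Now let $F,F'\in\cO^2(M)$, with a common radius $a$. For $z$ in a compact subset of $\Xi_a$, the mean value inequality gives
$$|F(gz)|^2\leq C\int_{\mathcal N}\int_{|Y|<a}|F(gh\exp(iY)x_0)|^2\,dY\,dh$$
with some compact $\mathcal N$. Integrating over $g$, we see that $z\mapsto F(\cdot\,z)$ is a locally bounded, and hence holomorphic, map from $\Xi_a$ to $L^2(\Gamma\backslash G)$. In particular $F\in L^2(M)$.

Fix $Y\in\fp$ with $|Y|<a$, and put $F_s=F(\cdot\,\exp(sY)x_0)$. This is holomorphic near the strip $|\Im s|\leq1$, and it equals $\pi(\exp sY)F$ for real $s$. Let $v\in L^2(M)$ have bounded spectral support. The identities
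$$(F_s,F'_{s'})=(F_{s-\bar s'},F'),\qquad(F_s,v)=\int\varphi_\gl(sY)\,(dE(\gl)F,v)$$
hold for real $s,s'$, by unitarity and (\ref{eq-BG}). By analytic continuation the first holds for $s=s'=i/2$ and the second for $s=i$. Integrate them over $|Y|<R$ against $\nu_{2t}j^c$ and $\nu_tj^c$, respectively. Since the vectors $v$ form a core for the adjoint of $E[J_t(\cdot,R)]$, we obtain (\ref{eq-AB}).
\end{proof}

\subsection{The main results}
We can now prove the formulas announced in the introduction.

\begin{theorem}[Isometry and inversion]\label{th-main}
Let $t>0$, $f\in L^2(M)$ and $F=H_tf$. Then $A_{t,R}F\in L^2(M)$ and $B_{t,R}(F,F)\in\C$ extend from small $R>0$ to holomorphic functions of $R\in\cS$. For every $\eta>0$,
$$\|f\|^2=\lim_{s\to\infty}B_{t,s-i\eta}(F,F),\qquad f=\lim_{s\to\infty}A_{t,s-i\eta}F\quad\text{in }L^2(M).$$
The first limit converges absolutely, in the sense that
$$\int_1^\infty|\partial_sB_{t,s-i\eta}(F,F)|\,ds\leq C\|f\|^2,$$
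with $C$ independent of $f$ and $\Gamma$. If $f$ is in the domain of $L_M^l$ for an integer $l>n/4$, then the second limit is locally uniform on $M$.
\end{theorem}
\begin{proof}
By Lemma \ref{le-tube}, for small $R$,
$$A_{t,R}F=E[e^{-tq}J_t(\cdot,R)]f,\qquad B_{t,R}(F,F)=(E[e^{-2tq}J_{2t}(\cdot,R)]f,f).$$
The two multipliers are holomorphic in $R\in\cS$ and bounded in $\gl$, locally uniformly in $R$. This gives the extensions. By Theorem \ref{th-ball} and (\ref{eq-q}), on the half line $R=s-i\eta$, $s\geq1$, they are bounded and of bounded variation, uniformly in $\gl$, and they tend to $1$. The limits follow by dominated convergence, and the integral bound by Fubini's theorem. For the last statement apply the result also to $L_M^lf$, and use elliptic regularity and the Sobolev embedding.
\end{proof}

\begin{theorem}[The image]\label{th-image}
Let $t,\eta>0$. For $F\in\cO^2(M)$ the following are equivalent:
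\begin{enumerate}
\item $F\in\cH_t$.
\item $A_{t,R}F$ extends to a holomorphic function $\cS\to L^2(M)$ which is bounded on the half line $R=s-i\eta$, $s\geq1$.
\item For every $F'\in\cH_t$ the holomorphic extension of $B_{t,R}(F,F')$ to $\cS$, which always exists, is bounded on this half line.
\end{enumerate}
With the inner product $\lim_{s\to\infty}B_{t,s-i\eta}$, the space $\cH_t$ is a Hilbert space, and $H_t:L^2(M)\to\cH_t$ is unitary.
\end{theorem}
\begin{proof}
For $F'=H_tf'$ we have $B_{t,R}(F,F')=(N_RF,f')$, where the operator $N_R=E[e^{-tq}J_{2t}(\cdot,R)]$ is bounded and holomorphic in $R\in\cS$. This gives the extension in (3). By Theorem \ref{th-main} and polarization, (1) implies (2) and (3), and the last statement holds.

Assume (2). For every bounded Borel set $b$, the identity
$$E(b)A_{t,R}F=E[1_bJ_t(\cdot,R)]F$$
continues from small $R$ to $\cS$. Hence $\|A_{t,R}F\|^2=\int|J_t(\gl,R)|^2(dE(\gl)F,F)$ on $\cS$. By (\ref{eq-lim}) and Fatou's lemma, $\int e^{2tq}(dE\,F,F)<\infty$. This is (1).

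Assume (3). By the uniform boundedness principle $\|N_RF\|$ is bounded on the half line. The multiplier of $N_R$ tends to $e^{tq}$, so Fatou's lemma again gives (1).
\end{proof}

Thus no further function in $\cO^2(M)$ can be adjoined to $\cH_t$ without destroying the convergence of the inner product.

\begin{remark}
Condition (3) cannot be replaced by the same condition on $B_{t,R}(F,F)$ alone. On hyperbolic $3$-space let $F$ have spectral measure $\xi e^{-\pi\xi}d\xi$, where $\gl=i\xi$, $\xi>0$. Then $F\in\cO^2(M)\setminus\cH_t$. But $\partial_RB_{t,R}(F,F)$ is a constant multiple of $R^2e^{-R^2/8t}/(\pi^2-R^2)$, which is holomorphic on $\cS$ and integrable on each of the half lines.
\end{remark}

Only the spectral measure was used in the last two proofs. They therefore apply in the setting of \cite{OS07}, where there is no group, with $E$ defined by $\cF$. The mean value over $K$ is then replaced by the generalized translation $\tau_Z$, given by $\cF(\tau_ZF)(\xi)=\varphi_{i\xi}(Z)\cF F(\xi)$.

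\begin{corollary}
Let $m$ be any nonnegative multiplicity function, and let $H_t=e^{tL}$ on $L^2(\fa,j\,d\omega)^W$. Replace $\cO^2(M)$ by the space of those $F$ for which $e^{a|\xi|}\cF F$ is square integrable for the Plancherel measure, for some $a>0$. Put
$$A_{t,R}F=\int_{|Y|<R}\tau_{iY}F\;\nu_t(Y)j^c(Y)\,d\omega(Y),\qquad B_{t,R}(F,F')=(A_{2t,R}F,F').$$
Then the isometry and $L^2$-inversion formulas of Theorem \ref{th-main} hold, and so does Theorem \ref{th-image}.
\end{corollary}
\begin{proof}
By (\ref{eq-phi1}) the integral exists for small $R$, and (\ref{eq-AB}) holds by definition. The rest of the proofs is unchanged.
\end{proof}

\subsection{The cancellation of singularities}
We close by comparing with the complex case.

\begin{example}\label{ex-complex}\textbf{(The geometric case with $G$ complex).}
Here $\gD$ is reduced, all $m_\ga=2$, and $h_t(X)=(4\pi t)^{-n/2}e^{-t|\rho|^2-|X|^2/4t}j(X)^{-1/2}$ by \cite{G68}. Hence
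$$\nu_t(Y)=(4\pi t)^{-n/2}e^{t|\rho|^2-Y^2/4t}\,j^c(Y)^{-1/2}.$$
The function $j^{1/2}\varphi_\gl$ is entire, and locally bounded by $Ce^{C|\gl|}$. So $A_{t,R}F$ and $B_{t,R}(F,F)$ are entire in $R$ for $F\in\cH_t$. They are the integrals studied by Hall and Mitchell in \cite{HM05,HM08,HM12}.
\end{example}

\begin{theorem}\label{th-complex}
Let $M=G/K$. The function $B_{t,R}(F,F)$ has a real analytic extension to $0<R<\infty$, for all $t>0$ and all $F\in\cH_t$, if and only if $G$ is complex.
\end{theorem}
\begin{proof}
One direction is Example \ref{ex-complex}. Assume that the extensions exist. Together with Theorem \ref{th-main} they make $B_{t,R}(F,F)$ holomorphic for $\Re R>0$. We shall use the following consequence of Lemma \ref{le-mean}:
\begin{itemize}
\item[$(*)$] A family of holomorphic functions of $R$, with a common bound $C|\Im R|^{-N}$ on each compact set, is locally bounded.
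\end{itemize}
Note that $d(iRY)\geq\eps|\Im R|$ for $Y\in\fa$, $|Y|\leq1$, and bounded $R$. Thus (\ref{eq-phi1}) and Lemma \ref{le-gauss} give bounds of this type for $\varphi_\gl(iRY)$ and $\nu_t(RY)$.

\textit{Step 1: For $\gl\in i\fa$, the function $J_t(\gl,\cdot)$ extends holomorphically to $\Re R>0$.}
By the Plancherel theorem there are unit vectors $F_k\in\cH_{t/2}$ whose spectral supports shrink to $W\gl$. Then $B_{t/2,R}(F_k,F_k)\to J_t(\gl,R)$ on $\cS$. The claim follows from $(*)$ and Vitali's theorem.

\textit{Step 2: The function $u_t=\nu_t\,(j^c)^{1/2}$ is entire, with bounds locally uniform in $t$.}
Fix $\xi\in S^+$ and put
$$f_a(R)=a^{(n-1)/2}e^{-aR}J_t'(-ia\xi,R),\qquad a\geq1.$$
Let $R$ vary in a compact subset of the right half plane. Split the integral (\ref{eq-Jprime}) into a small neighborhood of $\xi$ and its complement. On the complement $(\xi,x)\leq1-\eps$, so by (\ref{eq-phi1}) it contributes $O(|\Im R|^{-N}e^{-\eps a})$ to $f_a$. On the neighborhood, Lemma \ref{le-series}(1) gives
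$$|\varphi_{-ia\xi}(iRx)|\leq C|\Im R|^{-N}a^{-(n-r)/2}e^{a(\xi,x)\Re R}.$$
Since $\int_Se^{a((\xi,x)-1)\Re R}dx\leq Ca^{-(r-1)/2}$, the family $f_a$ satisfies the hypothesis of $(*)$.

If $\Im R<0$, we can insert (\ref{eq-HC}) on the neighborhood. The terms with $w\neq1$ give exponentially small contributions to $f_a$. By Stirling's formula, $a^{(n-r)/2}c(-ia\xi)$ has a nonzero limit as $a\to\infty$. By (\ref{eq-rec}), $b_\mu(-ia\xi)\to0$ for $\mu\neq0$, and these coefficients have a uniform polynomial bound in $\mu$. Finally, $\delta(iR\xi)^{1/2}$ is a constant multiple of $R^{(n-r)/2}j^c(R\xi)^{1/2}$. Laplace's method therefore gives
$$\lim_{a\to\infty}f_a(R)=C_\xi\,R^{(n-1)/2}\,u_t(R\xi),\qquad C_\xi\neq0.$$
By Vitali's theorem, $u_t(R\xi)$ extends holomorphically to $\Re R>0$.

By $W$-invariance this holds for all regular $\xi\in S$. Using also $-\xi$, we see that $u_t(R\xi)$ is entire in $R$. By $(*)$ it is locally bounded, uniformly in $\xi$ and locally uniformly in $t$. Cauchy's estimates show that the homogeneous Taylor polynomials $P_k$ of $u_t$ satisfy $\sup_S|P_k|\leq C_TT^{-k}$ for every $T>0$. The supremum of $|P_k|$ on the unit sphere of $\fa_\C$ is at most $C^k\sup_S|P_k|$, with $C$ depending only on $r$. This proves the claim.

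\textit{Step 3: The multiplicities.}
Let $\cV$ be the space of functions $\int g(t)\nu_t\,dt$ with $g\in C_c^\infty(0,\infty)$. It is stable under $L^c$, and it is nonzero by Lemma \ref{le-key}. By Step 2 each of its elements is $(j^c)^{-1/2}$ times an entire function.

Fix $\ga\in\gD^+$, and put $y=\ga-\pi$ and $2k=m_\ga+m_{2\ga}>0$. Near a generic point of the hyperplane $y=0$, the elements of $\cV$ continue as $y^{-k}$ times holomorphic functions. There $L^c$ equals $|\ga|^2(\partial_y^2+2ky^{-1}\partial_y)$, up to terms which lower the order in $y$ by at most one. Let $e\in-k+\N_0$ be the smallest exponent of $y$ that occurs in $\cV$. Stability under $L^c$ forces
\begin{equation}\label{eq-ind}
e(e-1+2k)=0.
\end{equation}
If $e=1-2k$, then $k=1$. If $e=0$, then $k$ is an integer. As this holds for all $\ga$, all multiplicities are even. Hence $\cV$ consists of $W$-invariant meromorphic functions on $\fa_\C$.

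Suppose that $k\geq2$ for some $\ga$. Then $e=0$. The reflection $\iota$ in the hyperplane $y=0$ commutes with $L^c$. The functions $\nu-\nu\circ\iota$, $\nu\in\cV$, thus form an $L^c$-stable space of holomorphic germs which vanish on $y=0$. Since (\ref{eq-ind}) has no positive root, this space is zero. So every $\nu\in\cV$ is invariant under $\iota$ and $r_\ga$, and has the period $2\pi\ga/|\ga|^2$. By $W$-invariance it has a period $\gamma\neq0$ in $\ca$. But for $X,Y\in\fa^+$, the estimate (\ref{eq-neg}) shows that $\nu(Y+l\gamma-iX)\to0$ as $l\to\infty$. Hence $\cV=0$, a contradiction.

We conclude that $m_\ga+m_{2\ga}=2$ for every root $\ga$. Since all multiplicities are positive, $\gD$ is reduced and all $m_\ga=2$. This means that $G$ is complex.
\end{proof}

\begin{thebibliography}{KOS05}
\bibitem[AG90]{AG90} D.~Akhiezer and S.~Gindikin, \emph{On Stein extensions of real symmetric spaces}, Math. Ann. 286 (1990), 1--12.
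\bibitem[AJ99]{AJ99} J.-Ph.~Anker and L.~Ji, \emph{Heat kernel and Green function estimates on noncompact symmetric spaces}, Geom. Funct. Anal. 9 (1999), 1035--1091.
\bibitem[B61]{B61} V.~Bargmann, \emph{On a Hilbert space of analytic functions and an associated integral transform}, Comm. Pure Appl. Math. 14 (1961), 187--214.
\bibitem[C90]{C90} R.~Camporesi, \emph{Harmonic analysis and propagators on homogeneous spaces}, Phys. Rep. 196 (1990), 1--134.
\bibitem[D21]{D21} G.~Dunne, \emph{Borel summation and analytic continuation of the heat kernel on hyperbolic space}, arXiv:2109.03897.
\bibitem[F03]{F03} J.~Faraut, \emph{Analysis on the crown of a Riemannian symmetric space}, Amer. Math. Soc. Transl. Ser. 2, 210 (2003), 99--110.
\bibitem[G68]{G68} R.~Gangolli, \emph{Asymptotic behaviour of spectra of compact quotients of certain symmetric spaces}, Acta Math. 121 (1968), 151--192.
\bibitem[G71]{G71} R.~Gangolli, \emph{On the Plancherel formula and the Paley-Wiener theorem for spherical functions on semisimple Lie groups}, Ann. of Math. 93 (1971), 150--165.
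\bibitem[H94]{H94} B.~Hall, \emph{The Segal-Bargmann ``coherent state'' transform for compact Lie groups}, J. Funct. Anal. 122 (1994), 103--151.
\bibitem[H97]{H97} B.~Hall, \emph{The inverse Segal-Bargmann transform for compact Lie groups}, J. Funct. Anal. 143 (1997), 98--116.
\bibitem[HM05]{HM05} B.~Hall and J.~Mitchell, \emph{The Segal-Bargmann transform for noncompact symmetric spaces of the complex type}, J. Funct. Anal. 227 (2005); arXiv:quant-ph/0409118.
\bibitem[HM08]{HM08} B.~Hall and J.~Mitchell, \emph{Isometry theorem for the Segal-Bargmann transform on a noncompact symmetric space of the complex type}, J. Funct. Anal. 254 (2008); arXiv:0707.0874.
\bibitem[HM12]{HM12} B.~Hall and J.~Mitchell, \emph{The Segal-Bargmann transform for compact quotients of symmetric spaces of the complex type}, Taiwanese J. Math. 16 (2012); arXiv:0710.0012.
\bibitem[HM15]{HM15} B.~Hall and J.~Mitchell, \emph{The Segal-Bargmann transform for odd-dimensional hyperbolic spaces}, Mathematics 3 (2015); arXiv:1507.03569.
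\bibitem[HS94]{HS94} G.~Heckman and H.~Schlichtkrull, \emph{Harmonic Analysis and Special Functions on Symmetric Spaces}, Academic Press, 1994.
\bibitem[He78]{He78} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.
\bibitem[He84]{He84} S.~Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.
\bibitem[HO14]{HO14} V.~Ho and G.~\'Olafsson, \emph{Paley-Wiener theorem for line bundles over compact symmetric spaces and new estimates for the Heckman-Opdam hypergeometric functions}, arXiv:1407.1489.
\bibitem[KOS05]{KOS05} B.~Kr\"otz, G.~\'Olafsson and R.~Stanton, \emph{The image of the heat kernel transform on Riemannian symmetric spaces of the noncompact type}, Int. Math. Res. Not. (2005); arXiv:math/0407391.
\bibitem[KS05]{KS05} B.~Kr\"otz and R.~Stanton, \emph{Holomorphic extensions of representations II. Geometry and harmonic analysis}, Geom. Funct. Anal. 15 (2005), 190--245.
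\bibitem[OS07]{OS07} G.~\'Olafsson and H.~Schlichtkrull, \emph{The Segal-Bargmann transform for the heat equation associated with root systems}, Adv. Math. 208 (2007), 422--437.
\bibitem[OS08]{OS08} G.~\'Olafsson and H.~Schlichtkrull, \emph{Representation theory, Radon transform and the heat equation on a Riemannian symmetric space}, Contemp. Math. 449 (2008), 315--344.
\bibitem[Op95]{Op95} E.~Opdam, \emph{Harmonic analysis for certain representations of graded Hecke algebras}, Acta Math. 175 (1995), 75--121.
\bibitem[S78]{S78} I.~Segal, \emph{The complex-wave representation of the free boson field}, in: Topics in Functional Analysis, Academic Press, 1978, 321--343.
\bibitem[S99]{S99} M.~Stenzel, \emph{The Segal-Bargmann transform on a symmetric space of compact type}, J. Funct. Anal. 165 (1999), 44--58.
\bibitem[T67]{T67} F.~Tr\`eves, \emph{Topological Vector Spaces, Distributions and Kernels}, Academic Press, 1967.
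\bibitem[W07]{W07} J.~Wolf, \emph{Harmonic Analysis on Commutative Spaces}, Amer. Math. Soc., 2007.
\end{thebibliography}
\end{document}
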